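\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem*{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title{On Seifert fibered spaces with a prescribed plumbing lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local-global principle for star-shaped bases of definite lattices and apply it in two ways. First, we show that Donaldson's obstruction does not decide which Seifert fibered spaces embed in simply connected definite $4$-manifolds. There are pairs of Seifert fibered spaces with isometric plumbing lattices, one of which embeds in a connected sum of copies of $\CP^2$, while the other embeds smoothly in no closed simply connected definite $4$-manifold. Second, we determine the plumbing lattices of Seifert fibered spaces up to diagonal summands. The only restriction comes from the $2$-primary linking pairing.
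\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a rational homology sphere which is Seifert fibered over $S^2$. With one of its orientations, $Y$ bounds a standard positive definite star-shaped plumbing. We call the intersection lattice $\Lambda(Y)$ of this plumbing the \emph{plumbing lattice} of $Y$. Suppose that $Y$ also bounds a smooth negative definite $4$-manifold, as it does if it embeds in a connected sum of copies of $\CP^2$. Then $\Lambda(Y)$ embeds in a diagonal lattice $\Z^d$, by Donaldson's theorem \cite{Do}.

This obstruction has been very effective. It suffices to decide which surgeries on torus knots \cite{OwS} and which spherical manifolds \cite{CP} bound definite manifolds of both signs; see \cite{AMP} for a survey of the embedding problem. Issa-McCoy \cite{IM} extracted from it an inequality on the Seifert invariants, and deduced that a diagonalizable plumbing lattice has central weight $1$. Greene-Issa-McCoy \cite{GIM} have since proved the corresponding conjecture of Neumann-Zagier for all trees. These results raise two questions. Does $\Lambda(Y)$ decide whether $Y$ embeds in a connected sum of copies of $\CP^2$? And which lattices occur as $\Lambda(Y)$? Our main theorem answers the first question negatively.

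\begin{thm}\label{thm:main}
For every $h\ge 1$ there are Seifert fibered rational homology spheres $Y$ and $Y'$ over $S^2$, oriented to bound positive definite plumbings, with the following properties.
\begin{enumerate}
\item The lattices $\Lambda(Y)$ and $\Lambda(Y')$ are isometric and embed in a diagonal lattice.
\item $Y'$ embeds smoothly in a connected sum of copies of $\CP^2$, and bounds a smooth rational homology ball.
\item Every smooth negative definite $4$-manifold $W$ with boundary $Y$ satisfies
\[\dim H_3(W;\Z/2)\ge h.\]
In particular, every handle decomposition of $W$ has at least $h$ handles of index $3$.
\item $Y$ does not embed smoothly in any closed definite $4$-manifold $Z$ with $H_1(Z;\Z/2)=0$.
\end{enumerate}
\end{thm}

For $h=1$, both spaces have ten singular fibers. The plumbing lattice determines the linking pairing and the Heegaard Floer correction terms, so neither of these distinguishes $Y$ from $Y'$. The theorem is special to the smooth category, since every rational homology sphere bounds simply connected topological definite manifolds of both signs (see \cite{Bo} and \cite[Section 1]{CP}). Instanton homology gives obstructions beyond Donaldson's theorem for connected sums of oppositely oriented Brieskorn spheres \cite{NST}. We know of no earlier Seifert fibered space which passes Donaldson's obstruction and embeds in no connected sum of copies of $\CP^2$.

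Theorem~\ref{thm:main} does not settle whether Donaldson's obstruction is complete when $W$ is allowed arbitrary homology. We do not know whether $Y$ bounds any negative definite manifold at all. Our method also says nothing about this question for integral homology spheres.

We answer the second question completely, up to diagonal summands. Say that a lattice $L$ is \emph{stably} the plumbing lattice of $Y$ if $L\oplus\Z^m\cong\Lambda(Y)$ for some $m\ge0$.

\begin{thm}\label{thm:lattices}
Let $L$ be a positive definite integral lattice. The following are equivalent.
\begin{enumerate}
\item $L$ is stably the plumbing lattice of a Seifert fibered space.
\item The $2$-primary part of the discriminant pairing of $L$ is isomorphic to the $2$-primary part of the linking pairing of an oriented Seifert fibered rational homology sphere over $S^2$.
\item $L$ is stably the plumbing lattice of infinitely many Seifert fibered spaces with central weight $1$.
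\end{enumerate}
\end{thm}

The linking pairings of Seifert fibered spaces were studied by Hillman \cite{Hi}, who showed that some pairings on $2$-groups do not occur. Condition (2) is automatic when $L$ has odd determinant, and in that case we can also control the number of fibers. Let $g(L)$ be the minimal number of generators of the discriminant group of $L$.

\begin{corol}\label{cor:odd}
Let $L$ be a positive definite integral lattice whose discriminant group has trivial or cyclic $2$-primary part. Then $L$ is stably the plumbing lattice of infinitely many Seifert fibered spaces with exactly $\max\{3,g(L)+1\}$ singular fibers. In particular, every positive definite unimodular lattice is stably the plumbing lattice of infinitely many Brieskorn spheres.
\end{corol}

The number of fibers is optimal when $g(L)\ge2$. Thus the lattice embedding problem for Seifert fibered spaces of central weight $1$ contains the embedding problem for every definite lattice of odd determinant. The next corollary should be compared with Greene's theorem \cite{Gr} that the correction terms of the branched double cover determine an alternating knot, among alternating knots, up to mutation.

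\begin{corol}\label{cor:alt}
For every alternating knot $K$ there are infinitely many Montesinos knots whose branched double covers have the same linking pairing and correction terms as the branched double cover of $K$.
\end{corol}

Both theorems rest on Theorem~\ref{thm:approx}, which constructs star-shaped bases subject to prescribed congruences. Its three-legged case is modelled on Newman's tridiagonal form for unimodular symmetric matrices \cite{New}, and the last sentence of Corollary~\ref{cor:odd} is essentially Newman's theorem followed by a sequence of blow-ups. Unimodular forms represented by general trees were studied by Neumann \cite{Neu}. The new point is the passage to any number of legs, which lets us change the mod $2$ cohomology ring of a Seifert fibered space while keeping its lattice. We then combine Donaldson's theorem with the classical fact that triple cup products vanish on classes which extend over a filling. Triple products have recently been used to obstruct embeddings of rational homology spheres in $S^4$ by Freedman-Krushkal \cite{FK} and Niu \cite{Niu}; in \cite{Niu} the triple product is varied while the linking pairing is kept fixed.

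In Section~\ref{sec:prelim}, we fix conventions and collect standard facts. In Section~\ref{sec:approx}, we prove the approximation theorem. In Section~\ref{sec:lattices}, we deduce Theorem~\ref{thm:lattices} and the two corollaries. Section~\ref{sec:triple} contains the obstruction, and Section~\ref{sec:examples} the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

From now on manifolds are smooth, compact, connected and oriented, and $\F=\Z/2$. As in \cite{IM}, we write $Y=S^2(e;\frac{p_1}{q_1},\dots,\frac{p_k}{q_k})$ for the result of surgery on an $e$-framed unknot and $k$ of its meridians, with coefficients $p_i/q_i$. It is a rational homology sphere exactly when $\varepsilon(Y)=e-\sum q_i/p_i$ is non-zero. The manifold is unchanged if we replace $(e,q_i)$ by $(e+1,q_i+p_i)$, or if we insert the fraction $\frac11$ and increase $e$ by $1$.

Up to orientation, such a rational homology sphere has a \emph{standard form}, in which $\varepsilon(Y)>0$ and all $p_i/q_i>1$. Its plumbing graph has a central vertex of weight $e$ and $k$ legs. The weights along the $i$th leg, starting next to the central vertex, are the entries $a_j\ge2$ of the negative continued fraction $p_i/q_i=[a_1,a_2,\dots]^-$. We denote the plumbed $4$-manifold by $X(Y)$. The vertices form a basis of $\Lambda(Y)=H_2(X(Y))$. The norm $v\cdot v$ of a vertex is its weight, adjacent vertices pair to $-1$, and other pairs of vertices are orthogonal. Every positive definite star-shaped graph with weights at least $2$ on its legs arises in this way.

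Lattices over $\Z$, or over the $\ell$-adic integers $\Z_\ell$, are integral and non-degenerate. We write $L^\#$ for the dual lattice, $L_\ell=L\otimes\Z_\ell$, and $\oplus$ for orthogonal sums. The discriminant group $L^\#/L$ carries the discriminant pairing. For a plumbing lattice, this is the linking pairing of the boundary up to sign. If $Y$ has $k\ge2$ legs then $g(\Lambda(Y))\le k-1$, since the duals of all but one of the leaves generate the discriminant group. By \cite[Corollary 1.5]{OS1}, the correction terms of $Y$ are
\begin{equation}\label{eq:d}
d(Y,\mathfrak t)=\min_\xi\frac{\xi\cdot\xi-\operatorname{rk}\Lambda(Y)}{4},
\end{equation}
where $\xi$ runs over the characteristic covectors representing $\mathfrak t$.

We use the following facts about lattices over $\Z_\ell$, for which see \cite{OM}.
\begin{itemize}
\item[(L1)] A unimodular sublattice is an orthogonal summand.
\item[(L2)] If $\ell$ is odd, every lattice has an orthogonal basis, and a unimodular lattice of rank at least $2$ contains a vector of any given unit norm.
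\item[(L3)] If $U$ is unimodular over $\Z_2$, then $U\oplus\Z_2$ has an orthogonal basis. Every unit of $\Z_2$ is a sum of four squares, so $U$ is an orthogonal summand of some $\Z_2^m$.
\item[(L4)] A sufficiently small change of the Gram matrix does not alter the isometry class.
\end{itemize}
We also need three elementary approximation statements.
\begin{itemize}
\item[(A1)] If a system of linear equations with integer coefficients is solvable over every $\Z_\ell$, then it has integer solutions. These approximate any given $\Z_\ell$-solutions at finitely many primes.
\item[(A2)] If a system of linear equations over $\Q_\ell$ with linearly independent left-hand sides has a solution $x$, then every sufficiently close system has a solution close to $x$.
\item[(A3)] Let $s\ge2$, $a\in\Z^s$ and $M\ge1$, and suppose that no prime factor of $M$ divides $a$. Then $a+M\Z^s$ contains infinitely many primitive vectors.
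\end{itemize}
The first follows from the Smith normal form and the second from Cramer's rule. For the third, choose the second coordinate to be any non-zero integer in its congruence class. Then choose the first coordinate to be $1$ modulo every prime which divides the second and does not divide $M$.

\section{The approximation theorem}\label{sec:approx}

In this section we prove Theorem~\ref{thm:approx}, on which all our results depend. We first describe the bases it produces.

Let $L$ be a lattice of rank $n=r+k$ over $R=\Z$ or $\Z_\ell$, where $r\ge1$ and $k\ge2$. A \emph{$k$-star basis} of $L$, with \emph{multiplicity} $N\in R$, is an ordered basis $v_1,\dots,v_n$ such that for all $i<j$,
\begin{equation}\label{eq:star}
v_i\cdot v_j=\begin{cases}-1&\text{if } i\le r\text{ and }j=i+1,\\ 0&\text{if } i\le r\text{ and }j>i+1,\\ -N&\text{if } i>r.\end{cases}
\end{equation}
No condition is placed on the norms. The name is explained by the following lemma.

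\begin{lemma}\label{lem:blowup}
Let $v_1,\dots,v_n$ be a $k$-star basis of a positive definite lattice $L$ over $\Z$, with $N\ge2$ and $v_i\cdot v_i\ge2$ for $i\le r$. Then $L\oplus\Z^N=\Lambda(Y)$ for a Seifert fibered space $Y$ with central weight $1$ and $k+1$ singular fibers. If $f$ is the sum of the standard basis vectors of $\Z^N$, then $v_{r+2}-f,\dots,v_n-f$ are pairwise non-adjacent vertices.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_N$ be the standard basis of $\Z^N$. Take $f_N$ as the central vertex. As legs take the two chains
\[f_{N-1}-f_N,\ \dots,\ f_1-f_2\qquad\text{and}\qquad v_{r+1}-f,\ v_r,\ \dots,\ v_1,\]
together with the $k-1$ single vertices $v_{r+2}-f,\dots,v_n-f$. These vectors form a basis of $L\oplus\Z^N$. They have the required pairings by \eqref{eq:star} and $f\cdot f=N$, and all weights on the legs are at least $2$.
\end{proof}

Call an ordered basis \emph{regular} if all leading principal minors of its Gram matrix are non-zero. Once a generator of $\bigwedge^nL$ has been fixed, call a basis \emph{normalized} if its exterior product is that generator. A generator for a lattice $L$ over $\Z$ determines one for each $L_\ell$. The next two lemmas supply star bases locally.

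\begin{lemma}\label{lem:tail}
Let $L=U\oplus M$ over $\Z_\ell$. Suppose that $U$ has an orthogonal basis $u_1,\dots,u_r$ of vectors of unit norm, where $r\ge1$. Suppose also that $M$ has a regular basis $w_1,\dots,w_k$, where $k\ge2$, with $w_i\cdot w_j=-N$ for all $i\ne j$. Then $L$ has a regular normalized $k$-star basis of multiplicity $N$ such that $v_1,\dots,v_{r+1}$ span $U\oplus\langle w_1\rangle$ and $v_{r+j}=w_j$ for $j\ge2$.

In particular, if $L$ has an orthogonal basis and $\max\{2,g(L)\}\le k<\operatorname{rk}L$, then $L$ has a regular normalized $k$-star basis.
\end{lemma}

\begin{proof}
Multiply $u_1$ by a unit so that $u_1,\dots,u_r,w_1,\dots,w_k$ is normalized. Put $u_{r+1}=w_1$, and define $v_1=u_1$ and $v_{i+1}=u_{i+1}-u_i/(u_i\cdot u_i)$ for $1\le i\le r$. Then \eqref{eq:star} holds. The change of basis is unitriangular, so the new basis is regular and normalized.

For the last statement, exactly $g(L)$ vectors of an orthogonal basis have non-unit norm. Include these among the $w_j$ and take $N=0$.
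\end{proof}

Let $\varphi\colon L\to R$ be a surjective linear map. We say that a basis $v_1,\dots,v_n$ is \emph{adapted} to $\varphi$ if $\varphi(v_n)=1$ and $\varphi(v_i)=0$ for $i<n$.

\begin{lemma}\label{lem:local}
Let $\ell$ be odd and let $L$ be unimodular over $\Z_\ell$, of rank $r+k$ with $r\ge1$ and $k\ge2$. Let $\varphi\colon L\to\Z_\ell$ be surjective, with kernel non-degenerate but not unimodular. Then $L$ has a regular normalized $k$-star basis adapted to $\varphi$.
\end{lemma}

\begin{proof}
Write $\varphi(x)=x\cdot y$ and $\eta=y\cdot y$. The hypotheses on the kernel say that $\eta$ is a non-zero multiple of $\ell$. Choose $x_0$ with $x_0\cdot y=1$. By Hensel's lemma there is $\lambda\in\Z_\ell$ with $x_0\cdot x_0+2\lambda+\eta\lambda^2=0$. Put $x=(x_0+\lambda y)/(1+\lambda\eta)$ and $z=y-\eta x$. Then
\[\varphi(x)=1,\qquad\varphi(z)=0,\qquad x\cdot x=0,\qquad x\cdot z=1,\qquad z\cdot z=-\eta.\]
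Thus $\langle z,x\rangle$ is unimodular. It contains $y$, so its orthogonal complement lies in $\ker\varphi$. By (L1) and (L2), this complement has the form $U\oplus\langle t_1\rangle\oplus\dots\oplus\langle t_{k-2}\rangle$, where $t_i\cdot t_i=(-1)^i/2$ and $U$ is unimodular of rank $r$. Put $t_{k-1}=(-1)^{k-1}z$, $t_k=x$ and
\[w_j=t_j+2\sum_{i<j,\ i\le k-2}t_i\qquad(1\le j\le k).\]
The number $4\sum_{a<i}t_a\cdot t_a$, for $i\le k-1$, equals $0$ if $i$ is odd and $-2$ if $i$ is even. For $i<j$, the pairing $w_i\cdot w_j$ is this number plus $(-1)^i$, and so it equals $-1$. The basis $w_1,\dots,w_k$ is regular because $\eta\ne0$. Since $\varphi(w_k)=1$ and $\varphi(w_j)=0$ for $j<k$, Lemma~\ref{lem:tail} gives the required basis.
\end{proof}

\begin{thm}\label{thm:approx}
Let $L$ be a positive definite lattice over $\Z$ of rank $n=r+k$, with $r\ge1$ and $k\ge2$, and fix a generator of $\bigwedge^nL$. Let $S$ be a finite set of primes containing all prime factors of $2\det L$. For each $\ell\in S$, let $B_\ell$ be a regular normalized $k$-star basis of $L_\ell$. Then $L$ has a normalized $k$-star basis $v_1,\dots,v_n$ which is as close as we wish to $B_\ell$ for every $\ell\in S$. It can be chosen with $v_i\cdot v_i\ge2$ for $i\le r$, and with multiplicity larger than any given integer.
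\end{thm}

\begin{proof}
We use induction on $k$, with $r$ fixed. Suppose first that $k=2$, so that $r=n-2$.

\begin{claim}
For $0\le i\le n-1$, there are $v_1,\dots,v_i\in L$ of norm at least $2$ which satisfy \eqref{eq:star}, extend to a basis of $L$, and are as close as we wish to the first $i$ vectors of each $B_\ell$.
\end{claim}

\begin{proof}
Suppose that $v_1,\dots,v_i$ have been chosen, with $i\le n-2$, and let $P$ be their span. The next vector $v$ must satisfy
\begin{equation}\label{eq:next}
v\cdot v_j=0\quad(j<i),\qquad v\cdot v_i=-1,
\end{equation}
where there is no condition if $i=0$. For $\ell\notin S$ these equations are solvable in $L_\ell$, because $L_\ell$ is unimodular and $P$ is primitive. For $\ell\in S$, (A2) gives a solution near the $(i+1)$st vector of $B_\ell$, provided that $v_1,\dots,v_i$ were chosen close enough. By (A1) there is a solution $v\in L$ near all of these. Let $\bar v$ be its image in $L/P$.

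No prime $\ell\in S$ divides $\bar v$, since $v_1,\dots,v_i,v$ reduce to part of a basis modulo $\ell$. No prime $\ell$ dividing $\det P$ divides $\bar v$ either. Indeed, there is then a vector $z=\sum z_jv_j\in P$, non-zero modulo $\ell$, with $z\cdot P\subset\ell\Z$. If $z_i\equiv0$ modulo $\ell$, then pairing $z$ with $v_i,v_{i-1},\dots,v_2$ in turn shows that every $z_j\equiv0$. Hence $z\cdot v=-z_i\not\equiv0$, and so $v\notin P+\ell L$.

The orthogonal complement $K$ of $P$ injects into $L/P$ with index dividing $\det P$. Let $M$ be a product of high powers of the primes in $S$. Every vector of $v+MK$ solves \eqref{eq:next} and is close to $v$ at the primes of $S$. The image of $v+MK$ in $L/P$ contains $\bar v+M(\det P)(L/P)$. As $L/P$ has rank at least $2$, (A3) gives infinitely many vectors of $v+MK$ with primitive image. We take one of norm at least $2$ to be $v_{i+1}$.
\end{proof}

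Take $v_1,\dots,v_{n-1}$ from the claim. The last vector must complete them to a normalized basis and be orthogonal to $v_1,\dots,v_{n-2}$. Such vectors exist: take any normalized completion, and add multiples of $v_2,\dots,v_{n-1}$ in turn to remove its pairings with $v_1,\dots,v_{n-2}$. The same triangularity shows that these $n-1$ linear conditions are independent, both for the $v_i$ and for each $B_\ell$. By (A2) and (A1), there is a solution $v_n\in L$ near the last vector of each $B_\ell$. The solutions in $L$ form a coset of $\Z z$, where $z$ is a non-zero vector in $\langle v_1,\dots,v_{n-1}\rangle$ orthogonal to $v_1,\dots,v_{n-2}$. Definiteness implies $z\cdot v_{n-1}\ne0$. By adding to $v_n$ a highly divisible multiple of $z$ of the appropriate sign, we can make $N=-v_n\cdot v_{n-1}$ arbitrarily large. This proves the case $k=2$.

Now let $k\ge3$. By the Chinese remainder theorem and (A3), there is a surjection $\varphi\colon L\to\Z$ which is as close as we wish to the last coordinate function of $B_\ell$ for every $\ell\in S$. Let $H=\ker\varphi$, and let $S'$ be the union of $S$ with the set of prime factors of $\det H$.

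\begin{claim}
If $\varphi$ is close enough to these coordinate functions, then for each $\ell\in S'$ there is a regular normalized $k$-star basis $B'_\ell$ of $L_\ell$ adapted to $\varphi$. For $\ell\in S$, it can be taken as close as we wish to $B_\ell$.
\end{claim}

\begin{proof}
For $\ell\in S'\setminus S$ this is Lemma~\ref{lem:local}. Let $\ell\in S$ and $B_\ell=(b_1,\dots,b_n)$. Put $b_n'=b_n/\varphi(b_n)$ and $b_j'=b_j-\varphi(b_j)b_n'$ for $j<n$, and then multiply $b_1'$ by $\varphi(b_n)$. The result is a normalized basis which is adapted to $\varphi$ and close to $B_\ell$. For $j=2,\dots,n$ in turn, add to $b_j'$ the combination of $b_1',\dots,b_{j-1}'$ which restores the equations $b_j'\cdot b_i'=b_j\cdot b_i$ for $i<j$. Since $B_\ell$ is regular, these combinations exist and have small coefficients. The basis stays regular, normalized and adapted.
\end{proof}

Fix such a $\varphi$, and fix $x\in L$ with $\varphi(x)=1$. Choose the generator of $\bigwedge^{n-1}H$ whose product with $x$ is the given generator of $\bigwedge^nL$. For $\ell\in S'$, the first $n-1$ vectors of $B_\ell'$ form a regular normalized $(k-1)$-star basis of $H_\ell$. By induction, applied to $H$ and $S'$, there is a normalized $(k-1)$-star basis $v_1,\dots,v_{n-1}$ of $H$ close to all of these, with $v_i\cdot v_i\ge2$ for $i\le r$ and with large multiplicity $N$. Since $k-1\ge2$, the integer $N$ is $\ell$-adically close to the multiplicity of $B'_\ell$.

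There is a unique $v_n\in L\otimes\Q$ which satisfies $\varphi(v_n)=1$ and \eqref{eq:star}. For $\ell\in S'$, it is close to the last vector of $B'_\ell$ by (A2), and hence lies in $L_\ell$. For $\ell\notin S'$, the lattice $H_\ell$ is unimodular and $v_n-x\in H^\#$, so again $v_n\in L_\ell$. Therefore $v_n\in L$, and $v_1,\dots,v_n$ is the required basis.
\end{proof}

\section{The plumbing lattices of Seifert fibered spaces}\label{sec:lattices}

By (L2) and Lemma~\ref{lem:tail}, the local hypothesis of Theorem~\ref{thm:approx} can be met at every odd prime as soon as $k\ge g(L)$. It remains to treat the prime $2$. The following lemma is classical (see \cite{Du}), and we include its short proof.

\begin{lemma}\label{lem:stable}
If $A$ and $B$ are lattices over $\Z_2$ with isomorphic discriminant pairings, then $A\oplus V\cong B\oplus V'$ for some unimodular lattices $V$ and $V'$.
\end{lemma}

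\begin{proof}
The graph of the isomorphism defines a unimodular overlattice $V$ of $(-A)\oplus B$, in which both summands are primitive. The diagonal $\Delta\subset A\oplus(-A)$ is an isotropic submodule of $A\oplus V$, and $\Delta^\perp=\Delta\oplus B$. As $-A$ is primitive in $V$, there are vectors of $V$ dual to a basis of $\Delta$. Together with $\Delta$ they span a unimodular sublattice $V'$, whose orthogonal complement is isometric to $\Delta^\perp/\Delta\cong B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattices}]
Clearly (3) implies (1), and (1) implies (2). Assume (2), and write the Seifert fibered space there as $S^2(e;\frac{p_1}{q_1},\dots,\frac{p_k}{q_k})$. Using the two moves of Section~\ref{sec:prelim}, we may assume that $e$ and all the $q_i$ are odd, and that $k\ge\max\{2,g(L)\}$. Choose integer continued fraction expansions of the $p_i/q_i$, and let $L'$ be the resulting star-shaped lattice, which need not be definite. With a suitable choice of orientation, $L_2$ and $L'_2$ have isomorphic discriminant pairings.

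The $i$th leg without its starting vertex has determinant $\pm q_i$, so it splits off from $L'_2$. What remains is spanned by the central vertex $c$ and orthogonal vectors $x_1,\dots,x_k$ with $x_i\cdot c=-1$. Since $e$ is odd, $c$ splits off too. Its complement $M$ has basis $w_i=x_i+c/e$, and $w_i\cdot w_j=-1/e$ for $i\ne j$. By (L4), we may perturb the diagonal entries of the Gram matrix and so assume that this basis is regular.

Now $L_2$ and $M$ have isomorphic discriminant pairings. By Lemma~\ref{lem:stable} and (L3), for large $m$ we have $(L\oplus\Z^m)_2\cong U\oplus M$, where $U$ is non-zero, unimodular and has an orthogonal basis. Lemma~\ref{lem:tail} therefore gives regular normalized $k$-star bases of $L\oplus\Z^m$ at every prime. By Theorem~\ref{thm:approx} and Lemma~\ref{lem:blowup}, there are arbitrarily large $N$ such that $L\oplus\Z^{m+N}$ is the plumbing lattice of a Seifert fibered space with central weight $1$. This proves (3).
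\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
The lattice $L_2$ is the sum of a unimodular lattice and a lattice of rank at most $1$. Hence $L\oplus\Z^3$ has an orthogonal basis over every $\Z_\ell$. Apply Lemma~\ref{lem:tail}, Theorem~\ref{thm:approx} and Lemma~\ref{lem:blowup} with $k=\max\{2,g(L)\}$. If $L$ is unimodular, the resulting spaces are integral homology spheres with three singular fibers, so they are Brieskorn spheres.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alt}]
Let $L$ be the positive definite Goeritz lattice of a reduced alternating diagram of $K$. It has odd determinant. For a suitable orientation of the branched double cover, $L$ presents the linking pairing, and the correction terms are given by \eqref{eq:d} with $L$ in place of $\Lambda(Y)$ \cite[Theorem 3.4]{OS2}. Neither changes when $\Z^m$ is added to $L$. The spaces provided by Corollary~\ref{cor:odd} are branched double covers of Montesinos links, and these links are knots because their determinant is odd. Taking mirror images if necessary completes the proof.
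\end{proof}

\section{Definite $4$-manifolds and triple products}\label{sec:triple}

We now show that the lattice embedding coming from a definite filling satisfies a cubic condition. This condition depends on the vertex basis, and not only on the lattice. For $\alpha,\beta,\gamma\in\F^k$, put
\[\tau(\alpha,\beta,\gamma)=\sum_{j=1}^k\alpha_j\beta_j\gamma_j\in\F.\]

\begin{lemma}\label{lem:spheres}
Let $S_1,\dots,S_k$ be disjoint embedded spheres in a closed $4$-manifold $Z$, each with self-intersection congruent to $2$ modulo $4$. Then $\tau$ vanishes on the kernel of the map $\F^k\to H_2(Z;\F)$ given by $\gamma\mapsto\sum\gamma_j[S_j]$.
\end{lemma}

\begin{proof}
Let $V$ be the exterior of the spheres. The group $H^2(Z,V;\F)$ has the Thom classes of the $S_j$ as a basis. By exactness of
\[H^1(V;\F)\to H^2(Z,V;\F)\to H^2(Z;\F),\]
each $\gamma$ in the kernel gives a class $\hat\gamma\in H^1(V;\F)$ which takes the value $\gamma_j$ on the meridian of $S_j$. The $j$th component of $\partial V$ is a lens space of order $2$ modulo $4$. It has a cover of odd degree by $\mathbb{RP}^3$, so its non-zero class in $H^1(\,\cdot\,;\F)$ has non-zero cube. Therefore
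\[\tau(\alpha,\beta,\gamma)=\langle\hat\alpha\cup\hat\beta\cup\hat\gamma,[\partial V]\rangle,\]
and this vanishes because $\partial V$ is null-homologous in $V$.
\end{proof}

\begin{prop}\label{prop:obstruction}
Let $Y$ be a Seifert fibered rational homology sphere in standard form. Let $x_1,\dots,x_k$ be distinct, pairwise non-adjacent vertices of its plumbing graph, with weights congruent to $2$ modulo $4$. Suppose that $Y$ bounds a negative definite manifold $W$, and let $\delta=\dim H_3(W;\F)$. Then there is a lattice embedding $\Lambda(Y)\subset\Z^d$ such that $\tau$ vanishes on a subspace of codimension at most $\delta$ in
\[\mathcal R=\Big\{\gamma\in\F^k:\sum\gamma_jx_j\in2\Z^d\Big\}.\]
\end{prop}

\begin{proof}
The closed manifold $Z=X(Y)\cup_Y-W$ is positive definite. Let $T$ be the torsion subgroup of $H_2(Z)$. Donaldson's theorem \cite{Do}, which needs no hypothesis on $\pi_1(Z)$, gives an isometry $H_2(Z)/T\cong\Z^d$. We use the embedding induced by $X(Y)\subset Z$.

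The vertices $x_j$ are represented by disjoint spheres $S_j$. For $\gamma\in\mathcal R$, the class $\sum\gamma_j[S_j]$ lies in the subspace $T\otimes\F$ of $H_2(Z;\F)$. By Lemma~\ref{lem:spheres}, it suffices to show that $\dim T\otimes\F\le\delta$. By duality and universal coefficients, $T$ is isomorphic to the torsion subgroup of $H_1(Z)$. Since $X(Y)$ is simply connected,
\[\dim T\otimes\F\le\dim H_1(Z;\F)=\dim H_1(W,Y;\F)=\delta.\qedhere\]
\end{proof}

\section{Seifert fibered spaces with isometric plumbing lattices}\label{sec:examples}

In this section we prove Theorem~\ref{thm:main}. We start from a plumbing lattice whose embeddings all satisfy certain relations modulo $2$. We then find a second star-shaped basis in which these relations violate Proposition~\ref{prop:obstruction}.

Fix $h\ge1$, and put $t=3h-2$ and $s=4t$. Choose integers $2<p_1<\dots<p_s$, all congruent to $2$ modulo $4$, and let $p_0=2p_1\cdots p_s$. Let $L$ be the plumbing lattice of
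\[Y_0=S^2\Big(s+1;\ \frac{p_0}{p_0-1},\ p_1,\ \frac{p_1}{p_1-1},\ \dots,\ p_s,\ \frac{p_s}{p_s-1}\Big).\]
We have $\varepsilon(Y_0)=1/p_0$, $\det L=(p_1\cdots p_s)^2$ and $g(L)\le2s$.

Let $c$ be the central vertex, and for $1\le i\le s$ let $a_i$ be the vertex forming the leg with fraction $p_i$. For $0\le i\le s$, the leg with fraction $p_i/(p_i-1)$ is a chain of vertices $\alpha_{i,1},\dots,\alpha_{i,p_i-1}$ of weight $2$, which span a root lattice $A_{p_i-1}$. Put $b_i=\sum_j(p_i-j)\alpha_{i,j}$. Then
\begin{equation}\label{eq:b}
b_i\cdot\alpha_{i,1}=p_i,\qquad b_i\cdot c=1-p_i,\qquad b_i\cdot b_i=p_i(p_i-1),
\end{equation}
and $b_i$ is orthogonal to all other vertices.

For $m\ge1$, let $Y_m$ be obtained from $Y_0$ by adding a leg with $m$ vertices, of weights $p_0+1,2,\dots,2$.

\begin{lemma}\label{lem:good}
We have $\Lambda(Y_m)\cong L\oplus\Z^m$. Moreover, $X(Y_m)$ embeds in a connected sum of copies of $\CP^2$, with complement a rational homology ball.
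\end{lemma}

\begin{proof}
Let $\sigma=p_0c+b_0+\sum_{i\ge1}(p_0/p_i)(a_i+b_i)\in L$. By \eqref{eq:b}, $\sigma\cdot c=1$ and $\sigma$ is orthogonal to every other vertex, so $\sigma\cdot\sigma=p_0$. If $f_1,\dots,f_m$ is the standard basis of $\Z^m$, then $f_1-\sigma,\ f_2-f_1,\dots,f_m-f_{m-1}$ have the pairings of the new leg. They complete the vertices of $L$ to a basis of $L\oplus\Z^m$.

For the second statement, all blow-ups are connected sums with $\CP^2$. For $i\ge1$, the linear plumbing with weights $p_i,1,2,\dots,2$, where $2$ occurs $p_i-1$ times, is obtained from an unknotted sphere in $S^4$ by $p_i$ blow-ups. The linear plumbing with weights
\[\underbrace{2,\dots,2}_{p_0-1},\ 1,\ p_0+1,\ \underbrace{2,\dots,2}_{m-1}\]
is obtained from a line in $\CP^2$ by $p_0+m-1$ blow-ups. Take the connected sum of these $s+1$ closed manifolds at generic points of the spheres of weight $1$, summing those spheres at the same time. The result is a connected sum of $m+\sum_{i\ge0}p_i$ copies of $\CP^2$ which contains $X(Y_m)$. This number equals $b_2(X(Y_m))$, so the complement is a rational homology ball.
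\end{proof}

The next lemma is an instance of the partition argument of Issa-McCoy \cite[Theorems 1 and 6]{IM}. We give a direct proof because we need precise information in the case of equality.

\begin{lemma}\label{lem:forced}
For every lattice embedding $L\subset\Z^d$, we have $a_i+b_i\in2\Z^d$ for $1\le i\le s$.
\end{lemma}

\begin{proof}
The vertex $c$ has at most $s+1$ non-zero coordinates. Assign to each leg a coordinate vector $E$ which pairs non-trivially with both $c$ and the starting vertex of the leg. This divides the legs into at most $s+1$ classes.

The orthogonal projection of $E$ to the span of a leg in its class is a non-zero vector in the dual lattice of that leg. For the leg $a_i$, it has norm at least $1/p_i$, with equality only for $\pm a_i/p_i$. In the dual of $A_{p_i-1}$, the coset of $jb_i/p_i$ has minimal norm $j(p_i-j)/p_i$ for $0<j<p_i$, while non-zero vectors of $A_{p_i-1}$ have norm at least $2$. So for this leg the projection has norm at least $1-1/p_i$, with equality only in the cosets of $\pm b_i/p_i$. The legs are mutually orthogonal and $E\cdot E=1$. Hence, in each class, these lower bounds add up to at most $1$.

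Each of the $s+1$ chains of $2$'s contributes more than $1/2$, so each class contains exactly one of them. As $p_1<\dots<p_s<p_0$, the leg $a_1$ fits only into the class of $A_{p_1-1}$, and that class is then full. Inductively, $a_i$ lies in the class of $A_{p_i-1}$ for every $i\ge1$. Equality holds throughout for this class, so its coordinate vector has the form $E=(\pm a_i\pm b_i)/p_i+x$ with $x\in L$. Since $p_i$ is even, the lemma follows.
\end{proof}

Let $A$ be the block diagonal $s\times s$ matrix with $t$ blocks equal to
\[\begin{pmatrix}0&1&1&1\\1&0&1&1\\1&1&0&1\\1&1&1&0\end{pmatrix}.\]
It is symmetric, and $A^2\equiv I$ modulo $2$. Let $C=\{(u,Au):u\in\F^s\}\subset\F^{2s}$. This is a sum of $t$ copies of the extended Hamming code of length $8$. Every element of $C$ has an even number of non-zero coordinates.

\begin{lemma}\label{lem:code}
If $\tau$ vanishes on a subspace $C_0\subset C$ of codimension at most $\delta$, then $3\delta\ge t$.
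\end{lemma}

\begin{proof}
For $i=1,2,3$, let $V_i\subset C$ consist of the words $(u,Au)$ for which $u$ is supported on the $i$th coordinates of the $t$ blocks. Thus $V_i\cong\F^t$. Within one block, the three basic words have exactly one non-zero coordinate in common. Words from different blocks have disjoint supports. So $\tau$ restricts to the form $\sum_{j=1}^tx_jy_jz_j$ on $V_1\times V_2\times V_3$.

Each $U_i=V_i\cap C_0$ has codimension at most $\delta$ in $V_i$. A subspace of $\F^t$ projects isomorphically onto some set of coordinates, so $U_1$ contains a vector $x$ with at least $t-\delta$ non-zero coordinates. The bilinear form $\tau(x,\cdot,\cdot)$ on $V_2\times V_3$ then has rank at least $t-\delta$. It vanishes on $U_2\times U_3$, so its rank is at most $2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $1\le i\le s$, put $y_i=a_i+b_0$ and $y_{s+i}=b_i+b_0$. By \eqref{eq:b}, these $2s$ vectors pair evenly with all of $L$. As $4$ divides $p_0$, their Gram matrix is congruent to $2I$ modulo $4$. Since $AA^T\equiv I$ modulo $2$, the vectors
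\[z_i=y_i,\qquad z_{s+i}=\sum_{j=1}^sA_{ij}\,y_{s+j}\qquad(1\le i\le s)\]
have the same two properties. For $\gamma=(u,Au)\in C$ we have
\begin{equation}\label{eq:relation}
\sum_{j=1}^{2s}\gamma_jz_j\equiv\sum_{i=1}^su_i(y_i+y_{s+i})\equiv\sum_{i=1}^su_i(a_i+b_i)\pmod{2L}.
\end{equation}

Apply the Gram--Schmidt process to $z_1,\dots,z_{2s}$ over $\Q_2$. At each step the coefficients lie in $2\Z_2$, and the Gram matrix remains congruent to $2I$ modulo $4$. We obtain orthogonal vectors $z'_1,\dots,z'_{2s}\in L_2$, of norm $2$ modulo $4$, with $z'_j\equiv z_j$ modulo $2L_2$. They pair evenly with $L_2$, so their span is an orthogonal summand. Its complement $U$ is unimodular, because $\det L$ is $2^{2s}$ times an odd number.

Let $L^+=L\oplus\Z^2$ and $k=2s+1$. By (L3), the lattice $U\oplus\Z_2^2$ has an orthogonal basis. Let $w_1$ be one of its members, and let $w_{j+1}=z'_j$. Lemma~\ref{lem:tail} gives a regular normalized $k$-star basis of $L^+_2$, of multiplicity $0$, whose last $2s$ vectors are the $z'_j$. Since $g(L^+)\le k<\operatorname{rk}L^+$, the same lemma gives regular normalized $k$-star bases at the odd primes. By Theorem~\ref{thm:approx}, $L^+$ has a $k$-star basis which satisfies the hypotheses of Lemma~\ref{lem:blowup}, and whose last $2s$ vectors are congruent to the $z'_j$ modulo $4L^+_2$. In particular, its multiplicity $N$ is divisible by $4$.

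Let $Y$ be the Seifert fibered space given by Lemma~\ref{lem:blowup}, so that $\Lambda(Y)=L\oplus\Z^{N+2}$, and let $Y'=Y_{N+2}$. Each has $2s+2$ singular fibers. Lemma~\ref{lem:good} proves (1) and (2).

By Lemma~\ref{lem:blowup}, the plumbing graph of $Y$ has pairwise non-adjacent vertices $x_1,\dots,x_{2s}$ with
\[x_j\equiv z_j+f\pmod{2\Lambda(Y)},\qquad x_j\cdot x_j\equiv z'_j\cdot z'_j+N\equiv2\pmod4.\]
Suppose that $Y$ bounds a negative definite manifold $W$, and let $\delta=\dim H_3(W;\F)$. Take the embedding $\Lambda(Y)\subset\Z^d$ and the space $\mathcal R$ given by Proposition~\ref{prop:obstruction}. Every $\gamma\in C$ has an even number of non-zero coordinates, so $\sum\gamma_jx_j\equiv\sum\gamma_jz_j$ modulo $2\Lambda(Y)$. This vector lies in $2\Z^d$, by \eqref{eq:relation} and Lemma~\ref{lem:forced}. Thus $C\subset\mathcal R$, and $\tau$ vanishes on a subspace of $C$ of codimension at most $\delta$. Lemma~\ref{lem:code} gives $3\delta\ge3h-2$, and so $\delta\ge h$. This proves (3).

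Finally, suppose that $Y$ embeds in a closed definite manifold $Z$ with $H_1(Z;\F)=0$, and orient $Z$ to be negative definite. As $H_3(Z;\F)=0$, the rational homology sphere $Y$ separates $Z$ into two negative definite pieces $W$ and $W'$. We may assume that $\partial W=Y$ as oriented manifolds. Then
\[H^3(W;\F)\cong H_1(W,Y;\F)\cong H_1(Z,W';\F)=0,\]
which contradicts (3). This proves (4).
\end{proof}

\end{document}
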